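\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\homeo}{\operatorname{Homeo}}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Automatic continuity and absolute continuity]{Automatic continuity of groups of absolutely continuous homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study abstract homomorphisms defined on the Polish group of absolutely continuous homeomorphisms of a compact manifold, introduced by Solecki for the interval and by de la Nuez Gonz\'alez in general. We prove that this group has the automatic continuity property: all its homomorphisms to separable topological groups are continuous. The result holds in every dimension, and the manifold may have a boundary. As a consequence, all actions of this group on compact metrizable spaces are continuous, and in dimension one it carries exactly two separable Hausdorff group topologies.
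\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Polish group. We say that $G$ has the \textbf{automatic continuity property} if every homomorphism from $G$ to a separable topological group is continuous. When this holds, the topology of $G$ is encoded in its algebraic structure, and questions about actions of the abstract group $G$ become questions about continuous actions.

Automatic continuity fails for $\R$ and for $\mathrm{GL}(n,\R)$, but it holds for several large transformation groups. These include the groups with ample generics \cite{KR}, the group of measure-preserving transformations of a standard probability space \cite{BBM}, the unitary group of $\ell^2$ \cite{Ts} and the isometry group of the Urysohn space \cite{Sa}; see \cite{RSu} for a survey. For the group $\homeo(M)$ of a compact manifold, it was proved by Rosendal and Solecki in dimension one \cite{RS}, by Rosendal in dimension two \cite{Ro1}, and by Mann in general \cite{Ma}. This last result underlies the description by Chen and Mann of the actions of homeomorphism groups on manifolds \cite{CM}.

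\subsection{Absolutely continuous homeomorphisms}

In this paper we ask whether automatic continuity survives when the homeomorphisms are required to be absolutely continuous, and the topology is refined accordingly.

Let $M$ be a compact topological manifold of dimension $m\geq 1$, possibly with boundary. An \textbf{Oxtoby--Ulam measure} on $M$ is a finite Borel measure $\mu$ without atoms, which is positive on non-empty open sets and vanishes on $\partial M$. A Riemannian volume is an example. We denote by $\AC(M,\mu)$ the group of homeomorphisms $f$ of $M$ such that $f_*\mu$ and $\mu$ have the same null sets, and we call them \textbf{absolutely continuous}. For $M=[0,1]$ with Lebesgue measure, this means that $f$ and $f^{-1}$ are absolutely continuous functions.

The group $\AC(M,\mu)$ embeds as a closed subgroup in the product of $\homeo(M)$ with the Polish group of non-singular transformations of $(M,\mu)$. It therefore has a Polish topology $\mathcal{T}_{ac}$, in which $f_i\to 1$ if and only if $f_i\to\mathrm{id}$ uniformly and $f_{i*}\mu\to\mu$ in total variation. For the interval this topology was discovered by Solecki \cite{So}. The large-scale geometry of the resulting group was determined by Herndon \cite{He}, and its generic elements by Ihli \cite{Ih}. The groups $\AC(M,\mu)$ and their group topologies were studied in general by de la Nuez Gonz\'alez \cite{dlN}.

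\begin{thm}\label{thm-main}
Let $M$ be a compact manifold, possibly with boundary, and let $\mu$ be an Oxtoby--Ulam measure on $M$. Then $\AC(M,\mu)$ has the automatic continuity property.
\end{thm}

To our knowledge this was not known for any manifold, including the interval. The known proofs for $\homeo(M)$ have two steps. The first uses commutators to control the homeomorphisms supported in certain very small balls. The second takes a family of balls filling a definite proportion of $M$, and compresses it into those very small balls by a homeomorphism close to the identity. The first step can be adapted to $\AC(M,\mu)$. The second cannot, because an element close to the identity for $\mathcal{T}_{ac}$ almost preserves $\mu$. Most of this paper is devoted to replacing it.

\subsection{Application to actions and group topologies}

The homeomorphism group of a compact metrizable space and the isometry group of a separable metric space are separable. Theorem \ref{thm-main} thus gives the following.

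\begin{cor}
Every action of $\AC(M,\mu)$ by homeomorphisms on a compact metrizable space, or by isometries on a separable metric space, is continuous.
\end{cor}

Applied to the identity map, Theorem \ref{thm-main} says that every separable group topology on $\AC(M,\mu)$ is contained in $\mathcal{T}_{ac}$. In dimension one, de la Nuez Gonz\'alez proved that the only Hausdorff group topologies contained in $\mathcal{T}_{ac}$ are $\mathcal{T}_{ac}$ and the topology of uniform convergence \cite{dlN}. Together the two results give a complete classification.

\begin{cor}
The group of absolutely continuous homeomorphisms of the interval, or of the circle, has exactly two separable Hausdorff group topologies: $\mathcal{T}_{ac}$ and the topology of uniform convergence.
\end{cor}

\subsection{Periodic homeomorphisms}\label{subsec-intro-periodic}

We deduce Theorem \ref{thm-main} from a model case. Let $X$ be either $\R^m$ with $m\geq1$, or $\R^{m-1}\times[0,1]$ with $m\geq 2$, equipped with Lebesgue measure. Let $\Lambda$ be the group of integer translations preserving $X$. We denote by $\Gamma$ the group of absolutely continuous homeomorphisms of $X$ that commute with $\Lambda$ and preserve each component of $\partial X$. It is a Polish group, which covers an open subgroup of $\AC(X/\Lambda)$ with discrete kernel $\Lambda$.

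\begin{thm}\label{thm-periodic}
The group $\Gamma$ has the automatic continuity property.
\end{thm}

The proof compares two facts about a homomorphism defined on $\Gamma$. On the one hand, its discontinuity tends to zero along any decreasing sequence of subgroups obtained by imposing translation symmetries at finer and finer scales (Proposition \ref{prop-symmetric}). On the other hand, one can always impose one more symmetry at an arbitrarily small loss of discontinuity, provided that one also conjugates the homomorphism (Proposition \ref{prop-descent}). The second fact rests on an identity in free groups (Lemma \ref{lem-words}), which recovers locally periodic homeomorphisms from a bounded number of periodic ones.

Because the argument passes to a limit, it does not yield the stronger Steinhaus property of \cite{RS}. We do not know whether $\AC(M,\mu)$ has this property.

\subsection*{Organization}

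Section \ref{sec-prelim} contains general lemmas on homomorphisms of Polish groups and on absolutely continuous homeomorphisms. In Section \ref{sec-null} we introduce a group of sequences tending to the identity in $\Gamma$, whose elements can be cut and pasted freely. Theorem \ref{thm-periodic} is proved in Section \ref{sec-periodic}, and Theorem \ref{thm-main} is derived from it in Section \ref{sec-manifolds}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and terminology}

We write $[a,b]=aba^{-1}b^{-1}$. If $G$ acts faithfully on a set $Y$ and $B\subset Y$, the \textbf{rigid stabilizer} $G_B$ consists of the elements that fix $Y\setminus B$ pointwise. These elements are said to be \textbf{supported in} $B$. A conjugate of an element of $G_B$ depends only on the restriction of the conjugating element to $B$. A \textbf{null sequence} in a topological group is a sequence converging to $1$. In statements about null sequences we always ignore finitely many terms.

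To prove automatic continuity it is enough to consider Polish targets. Indeed, an identity neighbourhood in a separable group contains a ball for some continuous left-invariant pseudometric. The group then acts on the associated complete separable metric space, whose isometry group is Polish.

Throughout the paper $H$ is a Polish group with a compatible left-invariant metric $d$, and $\rho$ is an abstract homomorphism from a Polish group to $H$. We set
\[\ell(g)=d(\rho(g),1).\]
The function $\ell$ is subadditive and invariant under inversion, and $\rho$ is continuous if and only if $\ell$ tends to $0$ along every null sequence. We denote by $\rho^h$ the homomorphism $g\mapsto\rho(hgh^{-1})$, so that $(\rho^h)^k=\rho^{hk}$.

\subsection{Homomorphisms of Polish groups}

In this subsection $G$ is any Polish group and $\rho\colon G\to H$ is a homomorphism. The use of the closure of the graph of $\rho$ is classical; see \cite{Ro2,RSu}.

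\begin{lemma}\label{lem-graph}
Let $O$ be an identity neighbourhood in $H$. Every $g\in G$ close enough to $1$ is the limit of a sequence $(g_i)$ such that $\rho(g_i)$ converges to a point of $O$. In particular, for every $\eps>0$ the set $\{\ell<\eps\}$ is dense in a neighbourhood of $1$.
\end{lemma}

\begin{proof}
The closure of the graph of $\rho$ in $G\times H$ is a Polish group. Its projection to $G$ is a continuous surjective homomorphism, hence is open.
\end{proof}

The next lemma is a variant of the diagonal argument of \cite{RS}.

\begin{lemma}\label{lem-nested}
Let $K_0\geq K_1\geq\cdots$ be closed subgroups of $G$, and let $\eps>0$. Then for infinitely many $n$, every $g\in K_n$ close enough to $1$ lies in the closure of $\{w\in gK_{n+1}:\ell(w)<\eps\}$.
\end{lemma}

\begin{proof}
Since we may discard the first terms of the sequence, it suffices to find one such $n$. Suppose there is none. As $H$ is separable, we can cover $G$ by sets $A_0,A_1,\ldots$ such that $\ell(a^{-1}a')<\eps$ whenever $a,a'\in A_n$. Fix a complete metric on $G$. Starting from $x_0=1$ and $O_0=G$, we construct points $x_n$ and open sets $O_n\ni x_n$, with diameters tending to $0$, such that
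\[\overline{O_{n+1}}\subset O_n,\qquad x_{n+1}\in x_nK_n,\qquad A_n\cap O_{n+1}\cap x_{n+1}K_{n+1}=\varnothing.\]
If $A_n\cap O_n\cap x_nK_n$ is empty, take $x_{n+1}=x_n$. Otherwise let $a$ be one of its points. By assumption there is $g\in K_n$ with $ag\in O_n$ for which the conclusion of the lemma fails. Then $x_{n+1}=ag$ is not in the closure of $A_n\cap agK_{n+1}$. In both cases a small enough neighbourhood $O_{n+1}$ of $x_{n+1}$ is suitable.

The limit of $(x_n)$ belongs to $O_{n+1}\cap x_{n+1}K_{n+1}$ for all $n$. It thus belongs to no $A_n$, a contradiction.
\end{proof}

We now apply this twice to rigid stabilizers. Such a two-step localization appears in \cite{RS,Ro1,Ma}, and also, for subgroups whose conjugates stay away from the trivial subgroup, in work of Le Boudec and Matte Bon \cite{LBMB}.

\begin{lemma}\label{lem-comm}
Assume that $G$ acts faithfully and continuously on a Hausdorff space $Y$. Let $\mathcal{B}$ be a family of subsets of $Y$, each of which contains infinitely many pairwise disjoint members of $\mathcal{B}$. Then for every $\eps>0$, every $B\in\mathcal{B}$ contains some $C\in\mathcal{B}$ such that $\ell([a,b])<\eps$ for all $a,b\in G_{C}$ close enough to $1$.
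\end{lemma}

\begin{proof}
Let $B_0,B_1,\ldots$ be disjoint members of $\mathcal{B}$ inside $B$, and apply Lemma \ref{lem-nested} to the rigid stabilizers of the sets $B_n\cup B_{n+1}\cup\cdots$. We obtain $B'=B_n$ such that every $a\in G_{B'}$ close to $1$ agrees on $B'$ with some $w\in G_B$ with $\ell(w)<\eps/4$. Repeating the argument inside $B'$, we obtain $C\subset B'$ such that every $b\in G_C$ close to $1$ agrees on $C$ with some $w'\in G_{B'}$ with $\ell(w')<\eps/4$. For $a,b\in G_C$ we then have $[w,w']=[a,w']=[a,b]$.
\end{proof}

\subsection{Fragmentation and commutators}

We use the following classical results.

\begin{itemize}
\item (Edwards--Kirby \cite[Theorem 5.1]{EK}.) Let $U\subset M$ be open and $N\subset U$ compact. If open embeddings $e_i\colon U\to M$ converge to the inclusion uniformly on compact sets, then there is a null sequence in $\homeo(M)$ whose $i$-th term agrees with $e_i$ on $N$.
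\item (Oxtoby--Ulam \cite{OU}.) The group of homeomorphisms of a closed ball that fix its boundary pointwise acts transitively on the set of Oxtoby--Ulam probability measures on the ball.
\item (Effros \cite{Ef}.) If a Polish group acts continuously and transitively on a Polish space, then the orbit maps are open.
\end{itemize}

The Oxtoby--Ulam probability measures on a ball form a $G_\delta$ set for the weak topology. By the last two results, if a sequence $\nu_i$ of such measures converges weakly to another one $\nu$, then there are homeomorphisms $h_i\to\mathrm{id}$ fixing the boundary with $h_{i*}\nu_i=\nu$. The idea of combining the theorems of Edwards--Kirby and Oxtoby--Ulam goes back to Fathi \cite{Fa}.

\begin{lemma}\label{lem-cut}
Let $(f_i)$ be a null sequence in $\AC(M,\mu)$. Let $A,B\subset M$ be compact sets such that all $f_i$ are the identity on a common neighbourhood of $A\cap B$. Then there is a null sequence $(g_i)$ in $\AC(M,\mu)$ with $g_i=f_i$ on $A$ and $g_i=\mathrm{id}$ on $B$.
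\end{lemma}

\begin{proof}
On a small open neighbourhood of $A\cup B$, let $e_i$ be the map equal to $f_i$ near $A$ and to the identity near $B$. For large $i$ it is an open embedding. So there are homeomorphisms $g_i\to\mathrm{id}$ that agree with $e_i$ on a fixed neighbourhood of $A\cup B$. The measures $\nu_i=g_{i*}\mu$ converge weakly to $\mu$. On a smaller open neighbourhood $U$ of $A\cup B$, they are equivalent to $\mu$ and converge to it in total variation.

Cover $M\setminus U$ by the interiors in $M$ of finitely many closed coordinate balls or half-balls disjoint from $A\cup B$. Let $D$ be the first of them, slightly enlarged so that its boundary is null for $\mu$ and for all $\nu_i$. Then $\nu_i|_D\to\mu|_D$ weakly. Hence there are homeomorphisms $h_i\to\mathrm{id}$ supported in $D$, and constants $c_i\to1$, with $h_{i*}\nu_i=c_i\mu$ on $D$. Replace $g_i$ by $h_ig_i$, which for large $i$ changes nothing on $A\cup B$. After treating all the balls in turn, the measures $g_{i*}\mu$ are equivalent to $\mu$ and converge to it in total variation on the whole of $M$.
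\end{proof}

\begin{cor}\label{cor-frag}
Let $U_1,\ldots,U_k$ be open sets covering a compact set $C\subset M$. Every null sequence of $\AC(M,\mu)$ supported in $C$ is a product of $k$ null sequences, the $j$-th of which is supported in a compact subset of $U_j$.
\end{cor}

\begin{proof}
Let $(f_i)$ be the sequence, and set $U'=U_2\cup\cdots\cup U_k$. Choose a compact set $A\subset U_1$ whose interior contains $C\setminus U'$. Choose an open set $V\supset A\cap C$ with closure contained in $U_1\cap(\operatorname{int}A\cup U')$. Lemma \ref{lem-cut} applies to $A$ and $B=M\setminus V$. The resulting $g_i$ are supported in $\overline V$, and the $g_i^{-1}f_i$ are supported in the compact subset $(C\cup\overline V)\setminus\operatorname{int}A$ of $U'$. We conclude by induction.
\end{proof}

A \textbf{box} is a product of $m$ bounded open intervals or, when $m\geq2$, a product of $m-1$ such intervals with an interval $[0,c)$. Boxes carry Lebesgue measure. Part (i) below is Anderson's argument \cite{An}.

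\begin{lemma}\label{lem-anderson}
Let $(f_i)$ be a null sequence of absolutely continuous homeomorphisms supported in a compact subset $C$ of a box $B$. Then:
\begin{enumerate}
\item $f_i=[F_i,\gamma]$ for a fixed diffeomorphism $\gamma$ and a null sequence $(F_i)$, all supported in a compact subset of $B$;
\item for every identity neighbourhood $V$ and all large $i$, the element $f_i$ is the commutator of two elements of $V$ supported in a compact subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact convex set $B_0\subset B$ containing $C$ and a point $p\in B_0\setminus C$. For a box of the second kind, take $p$ on the face $\{x_m=0\}$. There is a smooth flow, compactly supported in $B$, whose time-one map $\gamma$ acts on $B_0$ as a homothety with centre $p$ and ratio $\lambda<1$, and sends $B_0$ into $B_0\setminus C$. The sets $\gamma^n(C)$, $n\geq0$, are disjoint and shrink to $p$. So $F_i=\prod_{n\geq0}\gamma^nf_i\gamma^{-n}$ is an absolutely continuous homeomorphism, and $f_i=[F_i,\gamma]$. It moves points no further than $f_i$ does, and
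\[\|F_{i*}\mu-\mu\|=(1-\lambda^m)^{-1}\|f_{i*}\mu-\mu\|.\]
This proves (i).

For (ii), use the flow to write $\gamma=x^N$ with $x$ in the interior of $V$. Set $v_i=(F_ix)^Nx^{-N}$, which is a null sequence. Since $F_ix$ commutes with its powers,
\[[F_ix,v_i^{-1}]=[F_ix,x^N]=[F_i,x^N]=f_i.\qedhere\]
\end{proof}

\section{Null sequences of periodic homeomorphisms}\label{sec-null}

In this section and the next, $\Gamma$ is the group of \S\ref{subsec-intro-periodic} and $\rho\colon\Gamma\to H$ is an arbitrary homomorphism.

The first coordinate gives a projection $X\to\T=\R/\Z$. We identify subsets of $\T$ with their preimages in $X$, and in particular we write $\Gamma_E$ for $E\subset\T$. Let $\Gamma_1\leq\Gamma$ be the closed subgroup of maps $(x,y)\mapsto(\sigma(x),y)$, where $x$ is the first coordinate. We identify such a map with $\sigma$, and set
\[D(\sigma)=\int_0^1|\sigma'-1|.\]
A sequence $(\sigma_i)$ fixing $0$ is null if and only if $D(\sigma_i)\to0$. The translation by $a$ is denoted $\tau_a\in\Gamma_1$. A \textbf{scale} is a number $t=2^{-k}$ with $k\geq2$, and the \textbf{$t$-cells} are the arcs $[jt,(j+1)t]$ of $\T$. We call \textbf{$t$-periodic} the objects that are invariant under conjugation by $\tau_t$.

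\subsection{Thin supports and translations}

\begin{lemma}\label{lem-thin}
Let $P\subset\T$ be finite and $\eps>0$. Then $P$ has a neighbourhood $U$ such that $\limsup\ell(f_i)\leq\eps$ for every null sequence $(f_i)$ supported in $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-comm}, every arc contains an arc $J$ such that $\ell([a,b])<2^{1-m}\eps$ for all $a,b\in\Gamma_J$ close to $1$. Let $J'$ be a closed arc in the interior of $J$. The part of $X/\Lambda$ above $J'$ is covered by $2^{m-1}$ boxes lying above $J$. Corollary \ref{cor-frag} and Lemma \ref{lem-anderson}(ii) then give $\limsup\ell(f_i)\leq\eps$ for every null sequence supported in $J'$.

Choosing nested arcs in this way, with $\eps\to0$, we find a point of $\T$ for which the lemma holds for all $\eps$. Conjugation by $\rho(\tau_a)$ is continuous, so the lemma holds for every point. Finally, a null sequence supported in finitely many disjoint closed arcs is a product of null sequences supported in the individual arcs.
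\end{proof}

The next proof uses successive conjugations, in the manner of Anosov and Katok \cite{AK}.

\begin{prop}\label{prop-translations}
We have $\ell(\tau_t)\to0$ as the scale $t$ tends to $0$.
\end{prop}

\begin{proof}
Let $C_t$ be the centralizer of $\tau_t$ in $\Gamma_1$. We first claim that, given a scale $t$ and $\eps>0$, for every small enough scale $b$ there are elements $\phi\in C_t$ arbitrarily close to $1$ with $\ell(\phi\tau_b\phi^{-1})<\eps$.

If $b$ is small, Lemma \ref{lem-graph} gives $\xi_i\to\tau_b$ in $C_t$ with $\ell(\xi_i)<\eps/2$. Let $\phi_i$ map $[0,b]$ affinely onto $[0,\xi_i(0)]$. Extend it to $[0,t-b]$ by the rule $\phi_i\tau_b=\xi_i\phi_i$, and then affinely to $[t-b,t]$ with $\phi_i(t)=t$. This defines a null sequence $(\phi_i)$ in $C_t$. The null sequence $\xi_i^{-1}\phi_i\tau_b\phi_i^{-1}$ is supported in the $3b$-neighbourhood of $t\Z$, so the claim follows from Lemma \ref{lem-thin}.

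Now let $T$ be any infinite set of scales. Start with $h_0=1$ and $t_0\in T$, and apply the claim successively to the homomorphisms $\rho^{h_n}$. We obtain decreasing scales $t_n\in T$ and elements $h_{n+1}\in h_nC_{t_n}$ with $\ell(h_n\tau_{t_n}h_n^{-1})<1/n$. As $h_{n+1}$ can be taken arbitrarily close to $h_n$, we may assume that $(h_n)$ has a limit $h$. Then $h\in h_nC_{t_n}$ for all $n$, whence $\ell(h\tau_{t_n}h^{-1})\to0$. Conjugating by $\rho(h)^{-1}$ gives $\ell(\tau_{t_n})\to0$. Since $T$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Cutting and pasting}

Let $E\subset\T$ be a finite union of arcs. Two null sequences $(f_i),(g_i)$ of $\Gamma$ are \textbf{equal on $E$} if there is a finite set $P$ such that, for every compact $C\subset E\setminus P$, the maps $f_i$ and $g_i$ agree on $C$ for all large $i$. Null sequences converge uniformly to the identity, so this relation is compatible with products and inverses. We denote by $L$ the group of null sequences modulo equality on $\T$.

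For $s\in L$ there is a unique $s|_E\in L$ that is equal to $s$ on $E$ and to $1$ on $\T\setminus E$. To construct it, apply Lemma \ref{lem-cut} in $X/\Lambda$, where $B$ is the closure of the complement of $E$ and $A$ runs through an exhaustion of the interior of $E$ by compact sets. Then take a diagonal sequence. This also shows that $s|_E$ has a representative supported in $E$. The map $s\mapsto s|_E$ is a homomorphism. By multiplying restrictions, we can define an element of $L$ by prescribing it on each piece of a finite subdivision of $\T$ into arcs.

The group $\Gamma_1$ acts on $L$ by conjugation, and we write $\sigma(s)$ for this action. If $\sigma=\sigma'$ on $E$ and $s=s'$ on $E$, then $\sigma(s)=\sigma'(s')$ on $\sigma(E)$.

For $s\in L$ represented by $(s_i)$, set
\[\|s\|=\limsup_i\ell(s_i).\]
By Lemma \ref{lem-thin} this does not depend on the representative. The function $\|\cdot\|$ is subadditive and invariant under inversion, and it vanishes identically if and only if $\rho$ is continuous. We shall constantly use the inequality
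\[\|\sigma(s)\|\leq\|s\|+2\ell(\sigma).\]
Lemma \ref{lem-thin} also says that $\|s|_E\|$ is small, uniformly in $s$, when $E$ lies in a small enough neighbourhood of a given finite set.

We call $s$ \textbf{convergent} if $\rho(s_i)$ has a limit in $H$, and we denote this limit by $\bar\rho(s)$. The convergent elements form a $\Gamma_1$-invariant subgroup of $L$, on which $\bar\rho$ is a homomorphism. Moreover $\|s\|=d(\bar\rho(s),1)$.

\subsection{Patterns}

A \textbf{pattern} of scale $b$ is an equivalence relation $\sim$ on the set of $b$-cells. Let $L(\sim)\leq L$ be the subgroup of elements whose restrictions to any two equivalent cells are translates of each other. Let $\Gamma(\sim)\leq\Gamma$ be the closed subgroup of products $g=\prod_Ig_I$, where $I$ runs over the $b$-cells, $g_I\in\Gamma_I$, and the factors on equivalent cells are translates of each other.

The elements of $L(\sim)$ are exactly the classes of null sequences of $\Gamma(\sim)$: one represents the restriction to one cell of each equivalence class, and translates it to the others. A pattern can be viewed as a pattern of any smaller scale, without changing $L(\sim)$.

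\begin{lemma}\label{lem-approx}
Let $\sim$ be a pattern of scale $b$, let $(s_i)$ be a null sequence in $\Gamma(\sim)$, and let $\eps>0$. For every large $i$ there is $s'\in L(\sim)$ whose restrictions to all $b$-cells are convergent, and such that $d(\bar\rho(s'),\rho(s_i))\leq\eps$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-graph} to the homomorphism $g\mapsto(\rho(g_I))_I$ from $\Gamma(\sim)$ to $H^{1/b}$. For large $i$ we obtain a sequence $g_k\to s_i$ such that each $\rho((g_k)_I)$ converges to a point within $b\eps$ of $1$. Let $s'$ be the class of $(s_ig_k^{-1})_k$.
\end{proof}

Restriction to $E$ may increase $\|\cdot\|$. The following lemma gets around this, with a constant that does not depend on the number of cells.

\begin{lemma}\label{lem-restrict}
Let $\sim$ be a pattern of scale $b$, and let $E$ be a union of $b$-cells. Assume that every $s\in L(\sim)$ is equal on $E$ to some $u\in L$ with $\|u\|\leq\eps$. Then $\|f|_E\|\leq2\eps$ for every $f\in L(\sim)$.
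\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose $\theta<b/8$ so that $\|r|_U\|\leq\eta$ for all $r\in L$, where $U$ is the $3\theta$-neighbourhood of $b\Z$. Take a smooth vector field on $\T$, supported in the interiors of the cells of $E$, and equal to $\partial_x$ at the points of $E$ at distance at least $\theta$ from $b\Z$. By Lemma \ref{lem-graph} applied to its flow, there is $c\in(0,\theta)$ such that the time-$c$ map $\sigma$ satisfies $\ell(\sigma)<\eta$.

Let $k=\lfloor b/c\rfloor$. Define $s\in L(\sim)$ to be equal, on each $b$-cell $I$, to
\[f|_I\cdot\tau_c(f|_I)\cdots\tau_c^k(f|_I).\]
Then $s=f\,\tau_c(s)$ outside $U$. Hence $s\,\sigma(s)^{-1}$ is equal to $f$ on $E\setminus U$, and it is trivial outside $E$. Let $u$ be equal to $s$ on $E$, with $\|u\|\leq\eps$. Since $\sigma$ is supported in $E$, we have $s\,\sigma(s)^{-1}=u\,\sigma(u)^{-1}$. Therefore $\|f|_E\|\leq2\eps+3\eta$.
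\end{proof}

\section{Automatic continuity for periodic homeomorphisms}\label{sec-periodic}

\subsection{Symmetric elements}

For a scale $t$, set
\[E_t=[0,t/4]+t\Z,\qquad E'_t=E_t+t/2.\]
We say that $s\in L$ is \textbf{$t$-symmetric} if $s=\tau_{t/2}(s)$ on $E'_t$. A \textbf{chain} is a sequence of scales with $t_{k+1}\leq t_k/4$ for all $k$.

For a finite chain $\Pi=(t_1,\ldots,t_n)$, let $L_\Pi$ be the group of elements that are $t_k$-symmetric for all $k$. It is associated to a pattern of scale $b(\Pi)=t_n/4$, namely the one generated by $I\sim I+t_k/2$ for $I\subset E_{t_k}$. We denote by $\Gamma_\Pi$ the corresponding subgroup of $\Gamma$. For the empty chain we use the trivial pattern of scale $b(\varnothing)=1/4$, so that $L_\varnothing=L$. Both $L_\Pi$ and $\Gamma_\Pi$ decrease when $\Pi$ is extended. An operation carried out in the same way inside each $b(\Pi)$-cell preserves $L_\Pi$.

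The discontinuity of $\rho$ on $\Gamma_\Pi$ is measured by
\[\nu_\rho(\Pi)=\sup_{s\in L_\Pi}\|s\|=\limsup_{g\to1,\ g\in\Gamma_\Pi}\ell(g).\]
Theorem \ref{thm-periodic} will follow from the next two propositions.

\begin{prop}\label{prop-symmetric}
For every infinite chain $(t_n)$, we have $\nu_\rho(t_1,\ldots,t_n)\to0$.
\end{prop}

\begin{prop}\label{prop-descent}
Let $\Pi$ be a finite chain, and assume that $\nu_\rho(\Pi)>c>0$. Then there are a scale $t\leq b(\Pi)$ and elements $h\in\Gamma_\Pi$ arbitrarily close to $1$ such that $\nu_{\rho^h}(\Pi,t)>c$.
\end{prop}

Let us first see how they combine.

\begin{proof}[Proof of Theorem \ref{thm-periodic}]
Suppose that $\rho$ is not continuous, so that $\nu_\rho(\varnothing)>c$ for some $c>0$. Start with $h_0=1$ and apply Proposition \ref{prop-descent} successively to the homomorphisms $\rho^{h_n}$. We obtain an infinite chain, with initial segments $\Pi_n$, and a convergent sequence $(h_n)$ such that
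\[h_{n+1}\in h_n\Gamma_{\Pi_n},\qquad\nu_{\rho^{h_n}}(\Pi_n)>c.\]
The limit $h$ lies in $h_n\Gamma_{\Pi_n}$ for every $n$. Conjugation by an element of $\Gamma_{\Pi_n}$ permutes the null sequences of this group, so $\nu_{\rho^h}(\Pi_n)=\nu_{\rho^{h_n}}(\Pi_n)>c$ for every $n$. This contradicts Proposition \ref{prop-symmetric} for $\rho^h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-symmetric}]
Write $L_n$ and $K_n$ for the subgroups of $L$ and $\Gamma$ associated to $(t_1,\ldots,t_n)$, and fix $\eps>0$. By Lemma \ref{lem-nested} applied to $(K_n)$, there are infinitely many $n$ such that every coset $sL_{n+1}$ with $s\in L_n$ contains an element $w$ with $\|w\|\leq\eps$. By Proposition \ref{prop-translations}, we may choose one of them so that $t=t_{n+1}$ satisfies $\ell(\tau_{t/4})\leq\eps$.

Let $E=E_t+jt/4$ with $0\leq j\leq3$, and let $\tau=\tau_{(2-j)t/4}$. The translation $\tau$ carries $E$ to $E'_t$ within each $t$-cell. So if $s\in L_n$, then $s'=\tau(s|_E)$ is in $L_n$. Choose $k\in L_{n+1}$ such that $w=s'k$ satisfies $\|w\|\leq\eps$. On $E'_t$ we have $k=\tau_{t/2}(k)$ and $\tau_{t/2}(s')=1$, and hence $w\,\tau_{t/2}(w)^{-1}=s'$. The element
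\[u=\tau^{-1}\big(w\,\tau_{t/2}(w)^{-1}\big)\]
is therefore equal to $s$ on $E$, and $\|u\|\leq10\eps$. Lemma \ref{lem-restrict} gives $\|f|_E\|\leq20\eps$ for all $f\in L_n$. The four sets $E$ subdivide $\T$, so $\|f\|\leq80\eps$ for all $f\in L_n$. As the groups $L_n$ decrease, this proves the proposition.
\end{proof}

The remainder of the section is the proof of Proposition \ref{prop-descent}.

\subsection{Locally periodic elements}

A $b(\Pi)$-periodic element of $L$ belongs to $L_\Pi$. Proposition \ref{prop-symmetric} thus has the following special case.

\begin{cor}\label{cor-periodic}
For every $\eps>0$ there is a scale $q$ such that $\|s\|\leq\eps$ for every $q$-periodic $s\in L$.
\end{cor}

For scales $t\leq q$, consider the pattern in which two $t$-cells are equivalent when they lie in the same $q$-cell. We denote the associated groups by $L(q,t)$ and $\Gamma(q,t)$. Note that a $t$-periodic element of $\Gamma_1$ that fixes $0$ belongs to $\Gamma(1/4,t)$.

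\begin{cor}\label{cor-regular}
For every scale $q$ and every $\eps>0$, there is $\delta\in(0,1)$ such that the following hold for all small enough scales $t$.
\begin{enumerate}
\item If $\sigma\in\Gamma_1\cap\Gamma(q,t)$ and $D(\sigma)<\delta$, then $\ell(\sigma)\leq\eps$.
\item Let $E$ be a finite union of arcs that meets each $t$-cell in measure less than $\delta t/2$. Assume that its intersections with any two $t$-cells of the same $q$-cell are translates of each other. Then $\|s|_E\|\leq2\eps$ for all $s\in L$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a scale $t_0\leq q$ such that $\|s\|\leq q\eps/4$ for all $t_0$-periodic $s$. On any given $q$-cell, an element of $L(q,t_0)$ is equal to a $t_0$-periodic one. Applying Lemma \ref{lem-restrict} to each of the $1/q$ cells gives $\|f\|\leq\eps/2$ for all $f\in L(q,t_0)$. Hence $\ell\leq\eps$ on an identity neighbourhood in $\Gamma(q,t_0)$. This group contains $\Gamma(q,t)$ for all $t\leq t_0$, which proves (i).

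For (ii) and $0<\kappa<1$, let $\sigma_\kappa$ be the piecewise linear map that fixes $t\Z$, has slope $\kappa$ on $E$, and has constant slope on the rest of each $t$-cell. It belongs to $\Gamma(q,t)$, and $D(\sigma_\kappa)$ is at most twice the measure of $E$. So (i) gives $\|s|_E\|\leq\|\sigma_\kappa(s|_E)\|+2\eps$. As $\kappa\to0$ the sets $\sigma_\kappa(E)$ converge to a finite set, and $\|\sigma_\kappa(s|_E)\|\to0$ by Lemma \ref{lem-thin}.
\end{proof}

The proof above shows that the elements of $L(q,t)$ are small as soon as $t$ is small in terms of $q$. Our next aim is to show that a large \emph{ratio} between the two scales is enough. The difficulty is that the number of unrelated pieces of such an element is then unbounded.

A permutation $\alpha$ of $\{0,1\}^n$ is \textbf{causal} if, for every $l$, whether $\alpha$ changes the $l$-th digit of $\omega$ depends only on the first $l-1$ digits of $\omega$. The next lemma is reminiscent of randomization techniques from cryptography \cite{Kil}. Causality is what will allow us to realize its permutations by elements of $\Gamma_1$ close to the identity.

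\begin{lemma}\label{lem-words}
Let $\mathbb{F}$ be the free group on $z_1,\ldots,z_Q$, and let $\eta>0$. There exist $\Omega=\{0,1\}^n$ and maps $W,W^-,W^+\colon\Omega\to\mathbb{F}$ with the following property. For every $j\leq Q$ there are a causal involution $\alpha_j$ of $\Omega$ and a subset $\Omega_j\subset\Omega$ such that:
\begin{enumerate}
\item $\Omega_j$ and $\alpha_j\Omega_j$ are disjoint, and their union has more than $(1-\eta)2^n$ elements;
\item $W(\omega)=W^-(\alpha_j\omega)\,z_j\,W^+(\alpha_j\omega)$ for all $\omega\in\Omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\{0,1\}^Q$, and let $e_j\in A$ be the word with a single $1$, in position $j$. Set $z(0)=1$. For $a\neq0$ set $z(a)=z_i$, where $i$ is the position of the last $1$ in $a$. Let $\kappa_j$ be the involution of $A$ that changes the $j$-th digit when the first $j-1$ digits vanish, and does nothing otherwise. It exchanges $0$ and $e_j$. Any other word moved by $\kappa_j$ has a $1$ after position $j$, so
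\[z(\kappa_ja)=z(a)\qquad\text{for all }a\notin\{0,e_j\}.\]

Let $\Omega=A^R$, with $R$ so large that $(1-2^{1-Q})^R<\eta$. For $\omega=(a_1,\ldots,a_R)$ set
\[W(\omega)=z(a_1)\cdots z(a_R).\]
Let $W^-(\omega)$ and $W^+(\omega)$ be the parts of this product before and after the first index $k$ with $a_k=0$. If there is no such index, set both equal to $1$.

Given $j$, let $k$ be the first index with $a_k\in\{0,e_j\}$. Define $\alpha_j\omega$ by applying $\kappa_j$ to $a_1,\ldots,a_k$, or to all the entries if $k$ does not exist. This is a causal involution, and it does not change $k$. Let $\Omega_j$ be the set where $k$ exists and $a_k=e_j$. Then $\alpha_j\Omega_j$ is the set where $k$ exists and $a_k=0$, which gives (i). For $\omega\in\Omega_j$, the first zero entry of $\alpha_j\omega$ is the $k$-th, and $z$ takes the same values on the other entries of $\omega$ and $\alpha_j\omega$. Since $z(a_k)=z_j$, we get (ii).
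\end{proof}

\begin{prop}\label{prop-uniform}
For every $\eps>0$ there is a power of two $N$ such that, for all small enough scales $t$, we have $\|f\|\leq\eps$ for all $f\in L(t,t/N)$.
\end{prop}

\begin{proof}
We prove the bound $30\eps$. Let $q=1/Q$ be given by Corollary \ref{cor-periodic}, and let $\delta$ be given by Corollary \ref{cor-regular} for $q$ and $\eps$. Apply Lemma \ref{lem-words} with $\eta=\delta/4$. Choose a scale $\theta$ with $n\theta<\delta/8$, and set $N=\theta^{-2n}$. Let $t\leq q$ be any scale for which Corollary \ref{cor-regular} holds. Put $t_l=\theta^{2l}t$ for $0\leq l\leq n$, and $b=t_n=t/N$.

We first realize the involutions $\alpha_j$ by a homeomorphism. The \emph{address} of $x\in\T$ is the word $\omega(x)\in\Omega$ whose $l$-th digit is $\lfloor x/t_l\rfloor$ modulo $2$. It is $t$-periodic, constant inside each $b$-cell, and equidistributed on each $t$-cell. For $x$ in the $j$-th $q$-cell, let $c_l(x)=1$ if $\alpha_j$ changes the $l$-th digit of $\omega(x)$, and $c_l(x)=0$ otherwise. By causality, $c_l$ is constant inside each $t_{l-1}$-cell. Let $\chi(x)=\min(1,\operatorname{dist}(x,\Z)/\theta)$, and define
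\[\sigma(x)=x+\sum_{l=1}^n t_l\,c_l(x)\,\chi(x/t_{l-1}).\]
This map is continuous and piecewise linear, and $|\sigma'-1|\leq n\theta<\delta$. It belongs to $\Gamma_1\cap\Gamma(q,t)$, so $\ell(\sigma)\leq\eps$.

Let $Z$ be the set of points at distance at least $\theta t_l$ from $t_l\Z$ for every $0\leq l<n$. It is a union of $b$-cells, and its complement fills a proportion at most $2n\theta<\delta/4$ of each $t$-cell. On a $b$-cell $I\subset Z$, the map $\sigma$ is the translation by $\sum_kc_kt_k$. In this sum the terms with $k<l$ are even multiples of $t_l$, while those with $k>l$ add up to less than $\theta t_l$. So the translation changes the $l$-th digit of the address exactly when $c_l=1$. Consequently, if $I$ lies in the $j$-th $q$-cell and has address $\omega$, then $\sigma(I)$ is a $b$-cell of the same $t$-cell, with address $\alpha_j\omega$.

Now let $s\in L(t,b)$. Let $s_j$ be the $q$-periodic element equal to $s$ on the $j$-th $q$-cell, and let $\varphi\colon\mathbb{F}\to L$ be the homomorphism sending $z_j$ to $s_j$. Its values are $q$-periodic and lie in $L(t,b)$. Let $w\in L$ be equal to $\varphi(W(\omega))$ on the $b$-cells with address $\omega$, and define $w^-$ and $w^+$ likewise from $W^-$ and $W^+$. These three elements are $q$-periodic, so $\|w\|,\|w^\pm\|\leq\eps$. Let $I$, $j$ and $\omega$ be as in the previous paragraph. The restrictions to $I$ and $\sigma(I)$ of any value of $\varphi$ are translates of each other, and hence
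\[\sigma^{-1}(w)=\varphi(W(\alpha_j\omega)),\qquad\sigma^{-1}(w^\pm)=\varphi(W^\pm(\alpha_j\omega))\qquad\text{on }I.\]
Let $Z_1$ be the union of the cells $I\subset Z$ for which $\omega\in\Omega_j$, and $Z_2$ the union of those for which $\omega\in\alpha_j\Omega_j$. By Lemma \ref{lem-words}(ii),
\begin{align*}
s&=\sigma^{-1}(w^-)^{-1}\,w\;\sigma^{-1}(w^+)^{-1}&&\text{on }Z_1,\\
s&=(w^-)^{-1}\,\sigma^{-1}(w)\,(w^+)^{-1}&&\text{on }Z_2.
\end{align*}
Both right-hand sides satisfy $\|\cdot\|\leq7\eps$, and the sets $Z_1,Z_2$ do not depend on $s$. Lemma \ref{lem-restrict} gives $\|f|_{Z_1}\|,\|f|_{Z_2}\|\leq14\eps$ for all $f\in L(t,b)$.

The complement $E$ of $Z_1\cup Z_2$ fills a proportion less than $\delta/2$ of each $t$-cell, and Corollary \ref{cor-regular}(ii) gives $\|f|_E\|\leq2\eps$. Altogether $\|f\|\leq30\eps$.
\end{proof}

\subsection{Conjugation by rapidly oscillating maps}

The point of the following statement is that $\delta$ does not depend on $s$.

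\begin{prop}\label{prop-oscillation}
For every $\eps>0$ there is $\delta>0$ with the following property. For every convergent $s\in L$ there is a scale $b$ such that $\|s^{-1}\sigma(s)\|\leq\eps$ for every $b$-periodic $\sigma\in\Gamma_1$ with $\sigma(0)=0$ and $D(\sigma)<\delta$.
\end{prop}

\begin{proof}
We prove the bound $8\eps$. Let $N$ be given by Proposition \ref{prop-uniform}. Let $\delta$ be given by Corollary \ref{cor-regular} for $q=1/4$, with $\eps/N$ in place of $\eps$.

Let $s$ be convergent. For a scale $t$, set $b=t/N$ and $d_k=s\,\tau_{kb}(s)^{-1}$ for $0\leq k<N$. Then $\bar\rho(d_k)=[\bar\rho(s),\rho(\tau_b)^k]$, which tends to $1$ as $t\to0$ by Proposition \ref{prop-translations}. Fix $t$ so small that $\|d_k\|\leq\eps/N$ for all $k$, and that Proposition \ref{prop-uniform} and Corollary \ref{cor-regular} apply.

Let $Y_k=[kb,(k+1)b]+t\Z$, and let $\tilde s$ be equal to $\tau_{kb}(s)$ on $Y_k$. Then $\tilde s\in L(t,b)$, so $\|\tilde s\|\leq\eps$. We have $s=e\tilde s$, where $e$ is equal to $d_k$ on $Y_k$.

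Let $\sigma$ be as in the statement. Let $\sigma_k$ be equal to $\sigma$ on $Y_k$ and to the identity elsewhere. It is $t$-periodic, it fixes $0$, and $D(\sigma_k)<\delta$, so $\ell(\sigma_k)\leq\eps/N$. Comparing the two sides on each $Y_k$ shows that
\[e^{-1}\sigma(e)=\prod_{k<N}d_k^{-1}\sigma_k(d_k).\]
Hence $\|e^{-1}\sigma(e)\|\leq4\eps$. Finally $s^{-1}\sigma(s)=\tilde s^{-1}\cdot e^{-1}\sigma(e)\cdot\sigma(\tilde s)$, and so $\|s^{-1}\sigma(s)\|\leq\eps+4\eps+3\eps$.
\end{proof}

\subsection{Adding a symmetry}

\begin{proof}[Proof of Proposition \ref{prop-descent}]
By Lemma \ref{lem-approx} there are a convergent $s\in L_\Pi$ and $\eps>0$ with $\|s\|>c+3\eps$. Take $\delta$ that is suitable for this $\eps$ both in Proposition \ref{prop-oscillation} and in Corollary \ref{cor-regular} with $q=1/4$. Fix a power of two $N\geq8$ with $1/N<\delta$.

Let $\psi$ be the $1$-periodic function that vanishes on $[0,1/4]$, equals $1$ on $[3/8,3/4]$, and interpolates affinely in between. For a scale $t\leq b(\Pi)$, set
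\[a=\frac{t}{2N},\qquad\sigma(x)=x+a\,\psi(x/t).\]
Then $\sigma\in\Gamma_1$ is $t$-periodic and $D(\sigma)=1/N$. It is the identity on $E_t$, and it equals $\tau_a$ on $E'_t-a$. For all small enough $t$, Corollary \ref{cor-regular} and Proposition \ref{prop-oscillation}, the latter applied to $s^N$, give
\begin{equation}\label{eq-small}
\ell(\sigma)\leq\eps,\qquad\|s^{-N}\sigma(s^N)\|\leq\eps.
\end{equation}

Using Lemma \ref{lem-approx} at scale $a$, choose $s_t\in L_\Pi$ whose restrictions to all $a$-cells are convergent, in such a way that $\bar\rho(s_t)\to\bar\rho(s)$ as $t\to0$. By Lemma \ref{lem-thin}, these properties persist if we replace $s_t$ by $1$ on the last $t$-cell of every $b(\Pi)$-cell, and we do so. Then $\tau_a^k(s_t)\in L_\Pi$ for $0\leq k\leq N$. Set
\[v=s_t\,\tau_a(s_t)\cdots\tau_a^{N-1}(s_t),\qquad p=v^{-1}s_t\,\sigma(v),\qquad\phi=v|_{E_t}.\]
These three elements are convergent and lie in $L_\Pi$.

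We claim that $\|p\|>c$ for small $t$. By Proposition \ref{prop-translations} we have $\bar\rho(v)\to\bar\rho(s)^N$ as $t\to0$. Hence $\|v^{-1}s_tv\|\to\|s\|$, and $v=s^Ne$ with $\|e\|\to0$. From \eqref{eq-small} we get
\[\|v^{-1}\sigma(v)\|=\|e^{-1}\cdot s^{-N}\sigma(s^N)\cdot\sigma(e)\|\leq3\eps+2\|e\|.\]
Since $p=v^{-1}s_tv\cdot v^{-1}\sigma(v)$, the claim follows. Fix such a scale $t$.

We next check that $r=\phi p\phi^{-1}$ is $t$-symmetric. On $E_t$ we have $\sigma(v)=v=\phi$, so $r=s_t$. On $E'_t$ we have $\phi=1$ and $\sigma(v)=\tau_a(v)$. The telescoping identity $s_t\,\tau_a(v)=v\,\tau_{t/2}(s_t)$ then gives $r=\tau_{t/2}(s_t)$ on $E'_t$. Thus $r=\tau_{t/2}(r)$ on $E'_t$, and $r$ is a convergent element of $L_{(\Pi,t)}$.

Represent $\phi^{-1}$ by a null sequence $(h_i)$ in $\Gamma_\Pi$. Then
\[\rho(h_i)\,\bar\rho(r)\,\rho(h_i)^{-1}\longrightarrow\bar\rho(\phi^{-1}r\phi)=\bar\rho(p).\]
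For each fixed $i$, the left-hand side is the limit of $\rho^{h_i}$ along a null sequence of $\Gamma_{(\Pi,t)}$ representing $r$. As $d(\bar\rho(p),1)>c$, we conclude that $\nu_{\rho^{h_i}}(\Pi,t)>c$ for all large $i$.
\end{proof}

\section{Application to compact manifolds}\label{sec-manifolds}

In this section $G=\AC(M,\mu)$, and $\rho\colon G\to H$ is a homomorphism. By Corollary \ref{cor-frag}, Theorem \ref{thm-main} reduces to the following local statement: every point of $M$ has an open neighbourhood $U$ such that $\ell$ tends to $0$ along every null sequence supported in a compact subset of $U$. We call such a set $U$ \textbf{good}.

\subsection{Coordinate boxes}

We embed $\Gamma$ in $G$ by a radial compression, as in Kirby's torus trick \cite{Kir}.

\begin{prop}\label{prop-boxes}
Every interior point of $M$ has a good neighbourhood. If $m\geq2$, so does every boundary point.
\end{prop}

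\begin{proof}
Choose a closed coordinate ball around the point, or a half-ball in the case of a boundary point, whose boundary is $\mu$-null. By the Oxtoby--Ulam theorem we may identify it with the Euclidean unit ball or half-ball so that $\mu$ becomes a multiple of Lebesgue measure. The map $z\mapsto z/(1+|z|)$ then identifies $\R^m$, or the half-space $\R^{m-1}\times[0,\infty)$, with an open subset of $M$. After a translation, the given point is the origin.

Take $X=\R^m$ in the first case and $X=\R^{m-1}\times[0,1]$ in the second. In the second case, extend the elements of $\Gamma$ to the half-space by repeated reflection. An element of $\Gamma$ moves points a bounded distance, so it extends by the identity to a homeomorphism of $M$. This gives a homomorphism $\iota\colon\Gamma\to G$. It is continuous, because the compression is uniformly continuous and $\mu$ is, in these coordinates, a finite measure with a continuous positive density. By Theorem \ref{thm-periodic}, $\rho\circ\iota$ is continuous.

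Let $B$ be the box $(-1/2,1/2)^m\cap X$, and let $(f_i)$ be a null sequence supported in a compact subset of $B$. Write $f_i=[F_i,\gamma]$ as in Lemma \ref{lem-anderson}(i). Let $\tilde F_i\in\Gamma$ be the product of all the $\Lambda$-translates of $F_i$, which is again a null sequence. Since $\gamma$ is supported in $B$, and $\iota(\tilde F_i)$ agrees with $F_i$ on $B$, we have $f_i=[\iota(\tilde F_i),\gamma]$. Hence $\rho(f_i)\to1$, and $B$ is good.
\end{proof}

\subsection{The ends of the interval}

It remains to treat boundary points in dimension one. We may assume that $M=[0,1]$ and that $\mu$ is Lebesgue measure. By symmetry, the next proposition completes the proof of Theorem \ref{thm-main}.

\begin{prop}
The set $(1/2,1]$ is good.
\end{prop}

\begin{proof}
Let $(f_i)$ be a null sequence supported in $(1/2,1]$. For every $a<1$ we have $\sup_if_i^{\pm1}(a)<1$. So there are points $1/2=a_1<a_2<\cdots$ tending to $1$ with $f_i^{\pm1}(a_k)<a_{k+1}$ for all $i$ and $k$. In particular $a_{k-1}<f_i(a_k)<a_{k+1}$ for $k\geq2$.

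Let $g_i$ be affine on each $[a_k,a_{k+1}]$, equal to $f_i$ at the points $a_{4k+2}$, and equal to the identity at the other points $a_k$ and on $[0,1/2]$. Then $(g_i)$ and $(g_i^{-1}f_i)$ are null sequences. Each of them fixes an increasing sequence of points tending to $1$, independent of $i$. Separate the even and the odd intervals between these points. We are reduced to null sequences supported in a union of disjoint closed intervals $I_0<I_1<\cdots$ of $(0,1)$ that accumulate only at $1$.

Choose disjoint open intervals $J_k\supset I_k$. For $A\subset\N$, write $I_A=\bigcup_{k\in A}I_k$, and define $J_A$ similarly. The construction of Lemma \ref{lem-anderson} can be carried out in all the $J_k$ with $k\in A$ at once. Indeed the lengths of these intervals are summable, so a sequence of elements supported in $J_A$ and preserving each $J_k$ is null as soon as it is null on each $J_k$. Thus the terms of a null sequence supported in $I_A$ are eventually commutators of elements of $G_{J_A}$ as close to $1$ as we wish.

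Apply Lemma \ref{lem-comm} to the family of the sets $J_A$ with $A$ infinite. We obtain infinite sets $A_1\supset A_2\supset\cdots$ such that $\limsup\ell\leq1/n$ along every null sequence supported in $I_{A_n}$. Let $A$ be an infinite set with $A\setminus A_n$ finite for all $n$. A null sequence supported in $I_A$ is the product of one supported in $I_{A_n}$ and one supported in a compact subset of $(0,1)$. The set $(0,1)$ is good by Proposition \ref{prop-boxes} and Corollary \ref{cor-frag}. As $n$ is arbitrary, $\ell$ tends to $0$ along every null sequence supported in $I_A$.

Finally, some $h\in G$ with countably many affine pieces maps $I_\N$ onto $I_A$. Conjugation by $\rho(h)$ is continuous, so the same conclusion holds for $I_\N$.
\end{proof}

\end{document}
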